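\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
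\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Positive Curvature on the Orbifold $SU(3)//SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yeroshkin constructed metrics of almost positive curvature on the 5-dimensional orbifold $SU(3)//SU(2)$, whose flat planes are all tangent to one surface, and asked whether they can be deformed to positive curvature. We prove that this orbifold admits a metric of positive sectional curvature, which differs from one of his metrics only near that surface. We also prove that no positively curved metric is invariant under the natural circle action.
\end{abstract}
\maketitle

\section{Introduction}

Spaces with positive sectional curvature are scarce, and for a long time nearly all known examples were quotients of compact Lie groups. Such quotients give many more spaces of non-negative curvature. Some of these have almost positive curvature, meaning that all planes over an open dense set of points are positively curved, and one would like to know when the remaining flat planes can be removed. There has recently been much progress on perturbations of non-negatively curved metrics. Brendle and Hung \cite{BH} obtained positive curvature on $S^2\times S^2$, and further examples followed, among them $S^2\times S^3$ \cite{GFL} and the Gromoll--Meyer sphere (\cite{Ou}, \cite{GFL2}).

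A biquotient $G//U$ is the quotient of a compact Lie group $G$ by a subgroup $U\subset G\times G$ acting on both sides. It is an orbifold when the action is almost free. For positively curved orbifolds of this kind see \cite{FZ} and \cite{CR}. Yeroshkin \cite{Ye} classified the orbifold biquotients of $SU(3)$ and found one exceptional example,
\[
\calO^5=SU(3)//SU(2)_\phi,
\]
in which $SU(2)$ acts on the left by the block embedding and on the right through $SO(3)$. Its singular locus is a circle with orbifold group $\bbZ_3$. He showed that $\calO^5$ carries a family of non-negatively curved metrics, which we denote by $g_\tau$, $0<\tau<1$, whose only flat planes are the tangent planes of a flat totally geodesic surface $T$ in the regular part. He asked whether positive curvature can be reached by a further deformation. Our main result answers this question.

\begin{mthm}\label{ThmPos}
The orbifold $\calO^5=SU(3)//SU(2)_\phi$ admits a metric of positive sectional curvature.

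More precisely, if $\tau$ is sufficiently small, then for every neighborhood of $T$ there are smooth positively curved metrics which agree with $g_\tau$ outside this neighborhood and are arbitrarily $C^0$-close to $g_\tau$.
\end{mthm}

Together with the classification in \cite{Ye}, this leaves one case open among the quotients by non-abelian groups.

\begin{mcor}\label{CorAll}
Let $U$ be connected and non-abelian, acting almost freely and non-transitively on $SU(3)$. If $SU(3)//U$ is not the Wu manifold $SU(3)/SO(3)$, then it admits a metric of positive sectional curvature.
\end{mcor}

We do not decide the case of the Wu manifold. For abelian $U$ the corresponding statement is false, see Proposition \ref{PropAb}.

The metrics $g_\tau$ are invariant under the circle $\diag(z,z,\bar z^2)$ acting on the left. This symmetry cannot be kept, so the result of \cite{Ye} cannot be improved to positive curvature within the invariant metrics.

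\begin{mthm}\label{ThmSym}
No positively curved metric on $\calO^5$ is invariant under the involution induced by left multiplication by $\diag(i,i,-1)$. In particular, none is invariant under the circle action.
\end{mthm}

Along a closed flat totally geodesic surface, the curvature cannot be increased everywhere to first order \cite{St}. The last step in our proof of Theorem \ref{ThmPos} is a second order perturbation, which follows \cite{BH} and \cite{GFL}: one gives $T$ a second fundamental form of negative determinant and minimizes over nearby planes. This method does not apply directly to $g_\tau$. The Hessian of the curvature along $T$ has a 4-dimensional kernel. Moreover, $T$ is a Klein bottle, and the natural choice of second fundamental form changes sign under the glide reflection.

We therefore first make the Hessian non-degenerate by a small perturbation. We then change the normal connection and the normal curvature of $T$ by a large amount in a very thin tube, so that the ambient geometry along $T$ is that of a much longer Klein bottle. After this, the second fundamental form can change sign slowly. The tool for the large change is Proposition \ref{PropFlex}. It is in the spirit of the local flexibility theorem of B\"ar and Hanke \cite{BaH}, which does not apply here since the curvature inequality is not strict along $T$ and the 1-jet of the metric changes. As in the surgery construction of Gromov and Lawson \cite{GL}, the errors are absorbed by the curvature of the normal discs. The proof of Theorem \ref{ThmSym} adapts the connectedness principle of Fang, Mendon\c{c}a and Rong \cite{FMR} and Wilking \cite{Wi}.

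Sections \ref{SecPrelim} and \ref{SecFlex} treat flat surfaces in general. In section \ref{SecO5} we compute the geometry of $\calO^5$ along $T$, and in section \ref{SecDef} we deform it. The theorems are proved in sections \ref{SecPf} and \ref{SecObs}.

\section{Preliminaries}\label{SecPrelim}

Let $T$ be a closed flat totally geodesic surface in a compact Riemannian manifold, or in the regular part of a compact Riemannian orbifold. We identify a neighborhood of $T$ with a disc bundle in the normal bundle $\nu$. We use affine coordinates $x_1,x_2$ on $T$, the summation convention, and parentheses for symmetrization of indices. For a symmetric 2-tensor $B$ on $T$ with values in $\nu$ or $\bbR$, upper indices denote cofactors:
\[
B^{11}=B_{22},\qquad B^{22}=B_{11},\qquad B^{12}=-B_{12},\qquad
\det B=\la B_{11},B_{22}\ra-|B_{12}|^2 .
\]
For real valued $B$ we put $\calL B=\partial_i\partial_jB^{ij}$. Then $\calL(\partial_{(i}\vartheta_{j)})=0$ for every 1-form $\vartheta$, and $\calL(f\delta_{ij})=\Delta f$. The first variation of $R_{1221}$ at a flat metric in the direction $B$ is $-\frac12\calL B$.

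By \emph{normal data} we mean a pair $\fd=(\nabla,r)$ consisting of a metric connection on $\nu$ and a symmetric 2-tensor $r$ on $T$ with values in the symmetric endomorphisms of $\nu$. It defines a tensor on the total space of $\nu$ and an operator on sections,
\[
\hat g_\fd=|\nabla v|^2-\la r_{ij}v,v\ra\,dx_i\,dx_j,\qquad
(\calJ V)_{ij}=\nabla_{(i}\nabla_{j)}V+r_{ij}V .
\]
Let $m_\rho(x,v)=(x,\rho v)$, and let $g_T$ be the flat metric of $T$. We say that $g$ \emph{has normal data} $\fd$ if
\[
m_\rho^*(g-g_T-\hat g_\fd)=O(\rho^3).
\]
In Fermi coordinates this holds with $\nabla$ the normal connection and $r(u,u)=R(\cdot,u)u$. Thus $\calJ V=0$ means that $V$ is a Jacobi field along every geodesic of $T$.

We write 1-jets of sections of $\nu$ as $Z=j^1V=(V,A)$, with $A_i=\nabla_iV$. A small jet determines a plane, namely the tangent plane of the graph, and every plane close to a tangent plane of $T$ arises this way. Let $F(Z)=R(e_1,e_2,e_2,e_1)$, where $e_1,e_2$ are the vectors of this plane that project to $\partial_1,\partial_2$. For $\nu$-valued $B$ define a linear form on $J^1\nu$ by
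\begin{equation}\label{Ell}
\begin{aligned}
\ell_B(j^1V)&=\tfrac12\calL\la B,V\ra-\tfrac12\la B^{ij},(\calJ V)_{ij}\ra\\
&=\la\nabla_iB^{ij},A_j\ra+\tfrac12\la\nabla_i\nabla_jB^{ij}-r_{ij}B^{ij},V\ra .
\end{aligned}
\end{equation}

\begin{lem}\label{LemH}
If $g$ has normal data $\fd$, then $F(Z)=H(Z)+O(|Z|^3)$, where $H$ is the quadratic form on $J^1\nu$ whose polarization is
\begin{equation}\label{Hess}
H(j^1V,Z)=\ell_{\calJ V}(Z).
\end{equation}
For the metric $g+(-2\eps\la B_{ij},v\ra+\eps^2f\delta_{ij})\,dx_i\,dx_j$, where $f$ is a function on $T$, we have
\[
F(Z)=H(Z)+2\eps\ell_B(Z)-\eps^2(\det B+\tfrac12\Delta f)+O\big((|\eps|+|Z|)^3\big).
\]
\end{lem}

\begin{proof}
Consider the graph of $\mu V$ in the perturbed metric. To first order in $(\mu,\eps)$, its second fundamental form is $\mu\calJ V+\eps B$. To second order, its induced metric is
\[
(g_T)_{ij}+\mu^2\big(\la\nabla_iV,\nabla_jV\ra-\la r_{ij}V,V\ra\big)-2\mu\eps\la B_{ij},V\ra+\eps^2f\delta_{ij}.
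\]
For any two sections,
\[
\la\nabla_{(i}V,\nabla_{j)}V'\ra-\la r_{ij}V,V'\ra=\partial_{(i}\la\nabla_{j)}V,V'\ra-\la(\calJ V)_{ij},V'\ra ,
\]
and $\calL$ annihilates the first term on the right. Both claims now follow from the Gauss equation.
\end{proof}

Note that $H$ and $\ell_B$ depend only on $\fd$ and on the affine structure of $T$. Under an affine change of coordinates they are multiplied by the square of the Jacobian. We call $\fd$ \emph{positive} if $H$ is positive definite. If $H\geq0$ and $\ell_B$ vanishes on $\ker H$, we put
\[
Q(B)=-\det B+\min_Z\big(2\ell_B(Z)+H(Z)\big).
\]
We write $\overline Q(B)$ for the mean value of this function. We will also use $\overline Q$ for almost periodic tensors on the universal cover $\bbR^2$, with all derivatives bounded. Replacing $Z$ by $Z-j^1Y$ in the minimum and using (\ref{Ell}) and (\ref{Hess}), we get $Q(B+\calJ Y)=Q(B)-\calL\la B+\frac12\calJ Y,Y\ra$. Hence
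\begin{equation}\label{Gauge}
\overline Q(B+\calJ Y)=\overline Q(B).
\end{equation}

We say that a metric is \emph{positively curved off $T$} if every plane other than the tangent planes of $T$ has positive curvature. The next proposition is the second order method of \cite{BH} and \cite{GFL} in our notation.

\begin{prop}\label{PropRemove}
Suppose that $g$ is positively curved off $T$, that its normal data are positive, and that $\overline Q(B)>0$ for some $B$ on $T$. Then an arbitrarily small perturbation of $g$, supported in a given neighborhood of $T$, has positive curvature.
\end{prop}

\begin{proof}
Solve $\frac12\Delta f=Q(B)-\overline Q(B)$ on $T$, and multiply the perturbation in Lemma \ref{LemH} by a fixed cutoff function. The quadratic part of $F$ is then positive definite in $(\eps,Z)$. So for small $\eps\neq0$ the curvature is positive on a fixed neighborhood of the tangent planes of $T$. It remains positive on the compact complement.
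\end{proof}

\section{Changing the Normal Data}\label{SecFlex}

\begin{prop}\label{PropFlex}
Let $\nu$ have rank 3, and let $\fd_s$, $s\in[0,1]$, be a smooth path of positive normal data. Suppose that $g$ has normal data $\fd_0$ and is positively curved off $T$. Then there is a smooth metric $\tilde g$ with normal data $\fd_1$ which is positively curved off $T$. It can be chosen to agree with $g$ outside a given neighborhood of $T$, and to be arbitrarily $C^0$-close to $g$.
\end{prop}

\begin{proof}
We work in finitely many trivializations of $\nu$. Split a decomposable bivector as $\sigma=\sigma_0+\sigma_1+\sigma_2$ according to the number of vertical factors, and put $\sigma'=\sigma_0+\sigma_1$.

\textbf{Step 1: Rescaling.} To study a metric at distance $\rho$ from $T$, we pull it back by $m_\rho$, multiply it by $\rho^{-2}$, and evaluate at $|v|=1$. The rescaled metric has the form $\rho^{-2}g_T+\hat g$. Its Christoffel symbols of the first kind are those of $\hat g$. Its inverse extends smoothly to $\rho=0$, where it becomes the inverse of the fiber metric. Hence its $(0,4)$ curvature tensor is a smooth function $\calR(\rho^2,\hat g)$ of $\rho^2$ and the 2-jet of $\hat g$. The purely vertical part of $\calR(0,\hat g)$ is the curvature tensor of the fiber.

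For the metric $g_s=g+\hat g_{\fd_s}-\hat g_{\fd_0}$ we have $\hat g=\hat g_{\fd_s}+O(\rho)$. Letting $\rho\to0$ in Lemma \ref{LemH} gives
\[
\calR(0,\hat g_{\fd_s})(\sigma,\sigma)=H_s(\sigma_0v,\sigma_1),
\]
first for $\sigma_0\neq0$ and then by continuity for all decomposable $\sigma$. This is bounded below by a positive multiple of $|\sigma'|^2$. The rescaled curvature tensor $R_s$ of $g_s$ differs from $\calR(0,\hat g_{\fd_s})$ by $O(\rho)$. Its purely vertical part is $O(\rho^2)$, since $g_s$ has bounded curvature. So there are $c,C>0$ and $\rho_0\in(0,1)$ such that for $\rho\leq\rho_0$,
\begin{equation}\label{Frozen}
R_s(\sigma,\sigma)\geq c|\sigma'|^2+L_s\rho^2|\sigma_2|^2,\qquad L_0=c,\quad L_s=-C\ \text{ for }s>0.
\end{equation}
The better bound for $s=0$ comes from the hypothesis on $g$. Indeed, before rescaling, the curvature of $g$ is bounded below by a positive multiple of $|v|^2|\sigma_0|^2+|\sigma_1|^2+|\sigma_2|^2$. This holds near the tangent planes of $T$ since $H_0>0$, and elsewhere by compactness. We may take $\rho_0$ as small as we like.

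\textbf{Step 2: The new metric.} A dot denotes $\rho\,d/d\rho$. Suppose that we have a small function $\eta(\rho)>0$ and a function $s(\rho)\in[0,1]$ on $(0,\rho_0]$ such that, for a constant $M$ specified below and some $\rho_1<\rho_0/2$:
\begin{enumerate}
\item $M\eta^2\leq\dot\eta\leq3\eta$, and $\eta$ is a constant multiple of $\rho^2$ near $0$;
\item $|\dot s|,|\ddot s|\leq\eta$, $s=1$ near $0$, and $s=0$ for $\rho\geq\rho_1$;
\item $\dot\eta\geq8(C+c)\rho^2$ for $\rho\leq\rho_1$.
\end{enumerate}
Put $b(\rho)=\rho-\int_0^\rho\eta$ and $\psi=1-b^2/\rho^2$. Fix a cutoff $\chi$ that equals 1 on $[0,\rho_0/2]$ and vanishes near $\rho_0$. With $\nabla$ the connection of $\fd_0$, define
\[
\tilde g=g+\hat g_{\fd_{s(|v|)}}-\hat g_{\fd_0}-(\chi\psi)(|v|)\Big(|\nabla v|^2-\frac{\la v,\nabla v\ra^2}{|v|^2}\Big).
\]
Near $0$ the function $\psi/\rho^2$ is a polynomial in $\rho^2$. So $\tilde g$ is smooth and has normal data $\fd_1$.

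Fix $\rho\leq\rho_0/2$, and compare $\tilde g$ with $g_s$ for the constant $s=s(\rho)$. By (1) and (2), the rescaled difference has 2-jet of size $O(\eta)$ at $|v|=1$. Hence every component of the rescaled curvature changes by $O(\eta)$. Up to $O(\rho\eta)$, the purely vertical part changes by the rescaled curvature of $d\rho^2+b^2g_{S^2}$. The eigenvalues of the latter are
\[
-\rho^2b''/b\geq\dot\eta\qquad\text{and}\qquad\rho^2(1-b'^2)/b^2\geq\eta\geq\dot\eta/3 .
\]
Therefore the rescaled curvature of $\tilde g$ satisfies
\begin{align*}
\tilde R(\sigma,\sigma)&\geq R_s(\sigma,\sigma)-C_1\eta|\sigma'|(|\sigma'|+|\sigma_2|)+\big(\tfrac14\dot\eta-C_1\rho\eta\big)|\sigma_2|^2\\
&\geq\tfrac c2|\sigma'|^2+\big((L_s-\tfrac c2)\rho^2+\tfrac14\dot\eta-C_2\eta^2\big)|\sigma_2|^2
\end{align*}
for $\eta$ small. The constants $C_1,C_2$ do not depend on $M$ or on the choice of $\eta$ and $s$. Take $M=8C_2$. By (1), (3) and (\ref{Frozen}),
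\[
\tilde R(\sigma,\sigma)\geq\tfrac c2\big(|\sigma'|^2+\rho^2|\sigma_2|^2\big).
\]
Undoing the rescaling, the curvature of $\tilde g$ is at least $\frac c2(|v|^2|\sigma_0|^2+|\sigma_1|^2+|\sigma_2|^2)$ for $0<|v|\leq\rho_0/2$. By continuity this also holds on $T$.

\textbf{Step 3: The functions $\eta$ and $s$.} For large $N$ let
\[
\eta_0=\frac1{2M(N-\log\rho)},\qquad\text{so that}\qquad\dot\eta_0=2M\eta_0^2 .
\]
Choose $\rho_1$ so that (3) holds strictly for $\eta_0$. Since $\int_0^{\rho_1}\eta_0\,d\rho/\rho=\infty$, there is a function $s$ that satisfies (2) for $\eta_0$ and equals 1 on some interval $(0,\rho_2]$.

For $A$ large, the graphs of $\eta_0$ and $A\rho^2$ cross once, at a point below $\rho_2$. The inequalities in (1) and (3) hold strictly for $\min(\eta_0,A\rho^2)$ on both sides of the corner. So they hold for a smoothing $\eta$ of this function whose derivative near the corner lies between the one-sided derivatives, up to a small error.

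As $N\to\infty$ we have $\tilde g\to g$ in $C^2$ on $\rho_0/2\leq|v|\leq\rho_0$, so the curvature is positive there as well. Finally, $|\tilde g-g|=O(\rho_1+1/N)$ everywhere.
\end{proof}

\section{$SU(3)//SU(2)_\phi$}\label{SecO5}

\subsection{The Flat Planes}

We use the inner product $\la\xi,\eta\ra=-\frac12\tr\xi\eta$ on $\mathfrak{su}(3)$, and put
\[
I=\diag(i,-i,0),\qquad X=\diag(i,i,-2i),\qquad
h(w)=\begin{pmatrix}0&w&0\\-\bar w&0&0\\0&0&0\end{pmatrix}.
\]
The Lie algebra $\fh$ of the upper left block $SU(2)$ is spanned by $I$ and the $h(w)$. We identify $\fm=(\fh\oplus\bbR X)^\perp$ with $\bbC^2$ by means of the third column. As in \cite{Ye}, let $\varpi:SU(2)\to SU(3)$ be the homomorphism with
\[
\varpi_*I=2I,\qquad\varpi_*h(w)=\sqrt2\,(w,-\bar w)\in\fm .
\]
Its image is conjugate to $SO(3)$. Thus $\fk=\varpi_*\fh$ and $\fp=\fk^\perp$ form a Cartan decomposition, and $X\in\fp$. The orbifold $\calO^5$ is the quotient of $SU(3)$ by the action $h\cdot p=hp\,\varpi(h)^{-1}$.

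Let $\Phi$ be multiplication by $\tau\in(0,1)$ on $\fh$ and the identity on $\fh^\perp$. Give $SU(3)$ the right-invariant metric $\la\Phi\,\cdot,\cdot\ra$, and let $g_\tau$ be the quotient metric on $\calO^5$. We call $\xi$ the \emph{momentum} of the tangent vector $(\Phi^{-1}\xi)p$. This vector is horizontal iff
\begin{equation}\label{Hor}
\la\xi,\zeta\ra=\la\Ad(p^{-1})\xi,\varpi_*\zeta\ra\qquad\text{for all }\zeta\in\fh .
\end{equation}
For such $\xi$ we have $|\xi_\fh|=2|(\Ad(p^{-1})\xi)_\fk|$. Comparing the norms of horizontal momenta shows that $g_\tau$ is the metric of \cite{Ye}, obtained there by a Cheeger deformation along $SO(3)$ with parameter $\lambda$, where $1/\tau=1+1/(4\lambda)$.

The metric on $SU(3)$ is a submersion metric from $SU(2)\times SU(3)$ with a bi-invariant metric. By O'Neill's formula, the curvature of $g_\tau$ on two horizontal vectors with momenta $\xi,\eta$ is therefore at least
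\begin{equation}\label{Lower}
c_\tau\big(|[\xi,\eta]|^2+|[\xi_\fh,\eta_\fh]|^2\big),\qquad c_\tau>0 .
\end{equation}

Define $p(t,y)=\exp(tI+yX)\,p_0$, where
\[
p_0=\begin{pmatrix}
\frac{\sqrt3}2e^{-i\pi/4}&-\frac12e^{i\pi/4}&0\\[2pt]
\frac12e^{-i\pi/4}&\frac{\sqrt3}2e^{i\pi/4}&0\\[2pt]
0&0&1\end{pmatrix}.
\]
This is a flat totally geodesic surface in $SU(3)$. It is horizontal, since $\la I,\Ad(p_0)I\ra=\frac12$. Let $T$ be its image in $\calO^5$. We will use the elements $h_1=\diag(i,-i,1)$ and $h_2=\exp(\frac\pi2h(1))$ of $SU(2)$, for which
\[
\varpi(h_1)=\diag(-1,-1,1),\quad
h_2=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&1\end{pmatrix},\quad
\varpi(h_2)=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.
\]
Matrix multiplication gives
\begin{equation}\label{Deck}
h_1\cdot p(t,y)=p(t-\tfrac\pi2,y),\qquad h_2\cdot p(t,y)=p(-t,y+\tfrac\pi2).
\end{equation}

The following is Yeroshkin's theorem. We include a short proof, since its steps are needed again below.

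\begin{prop}\label{PropFlat}
The metric $g_\tau$ is positively curved off $T$. The surface $T$ is an embedded Klein bottle in the regular part of $\calO^5$, namely the quotient of the $(t,y)$-plane by the group generated by the two maps in (\ref{Deck}).
\end{prop}

\begin{proof}
An element of $\mathfrak{su}(3)$ with a repeated eigenvalue has the form $ci(1-3uu^*)$ with $|u|=1$. Its $\fh$-component has norm $\frac32|c|(|u_1|^2+|u_2|^2)$. In particular, the only such elements of $\fh^\perp$ are the multiples of $X$.

Let $\xi,\eta$ be momenta spanning a flat horizontal plane at $p$. By (\ref{Lower}) they commute, and we may assume $\xi_\fh=0$. Their span is a Cartan subalgebra, so it contains three lines of elements with a repeated eigenvalue. Hence $\eta_\fh\neq0$. By (\ref{Hor}), $\xi'=\Ad(p^{-1})\xi$ lies in $\fp$, and $\eta'=\Ad(p^{-1})\eta$ has $\eta'_\fk\neq0$. Also $[\xi',\eta'_\fk]=[\xi',\eta']_\fp=0$. Therefore $\xi'$ is a multiple of $\Ad(\varpi(h))X$ for some $h$.

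After scaling $\xi$ and moving $p$ in its orbit, we have $\xi=\Ad(p)X$. Since $\xi_\fh=0$, this gives $\xi=X$ and $p\in U(2)$. Now $\eta$ commutes with $X$, so we may assume $\eta\in\fh$. Then (\ref{Hor}) says that $\eta\in\bbR I$ and $\la I,\Ad(p)I\ra=\frac12$. Thus $p=p(t,y)\exp(t'I)$, and we can remove the last factor by acting with $\exp(t'I/2)$. So the plane is tangent to $T$.

If $h\cdot p(t,y)=p(t',y')$, then $\varpi(h)\in U(2)$, so $h$ normalizes $\exp(\bbR I)$. If $h=\exp(\theta I)$, then $p_0\exp(2\theta I)p_0^{-1}$ must be diagonal, so $h$ is a power of $h_1$. Thus $h\in\la h_1,h_2\ra$. The period lattice of $p(t,y)$ is generated by $(2\pi,0)$ and $(\pi,\pi)$, and the remaining claims follow from (\ref{Deck}).
\end{proof}

\begin{rmk}
In \cite{Ye} the surface $T$ is described as a torus. The identification by $h_2$ makes it a Klein bottle.
\end{rmk}

\subsection{The Normal Data}

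We write normal vectors of the flat in $SU(3)$ as $\exp(tI+yX)\,v\,p_0$, where $v=h(v_0)+v_\fm$ and
\[
v_\fm=-\sqrt2\,p_0\big[(w,-\bar w)+i(s,-\bar s)\big],\qquad v_0,w,s\in\bbC .
\]
Here $p_0$ acts on $\fm=\bbC^2$ by its upper block. We abbreviate $v=(v_0;w,s)$, so that $|v|^2=\tau|v_0|^2+4|w|^2+4|s|^2$. On $\fm$, the commuting orthogonal complex structures $E_1=\ad I$ and $E_2=\frac13\ad X$ are given by
\[
E_1(w,s)=\tfrac i2\big(w-\sqrt3\,\bar s,\ s+\sqrt3\,\bar w\big),\qquad E_2(w,s)=(-s,w).
\]
The Killing field of $\zeta\in\fh$ has $v=\Ad(\exp(-tI))\zeta-\Ad(p_0)\varpi_*\zeta$. So the vertical space is spanned by
\[
U_0=(i;0,0),\qquad U_w=(we^{-2it};w,0)\quad(w\in\bbC),
\]
and the normal bundle of $T$ in $\calO^5$ lifts to
\begin{equation}\label{Nu}
\nu=\big\{(a;-\tfrac\tau4ae^{2it},s)\ \big|\ a\in\bbR,\ s\in\bbC\big\}.
\end{equation}
An element $h\in\{h_1,h_2\}$ acts on $v$ by $\Ad(p_0\varpi(h)p_0^{-1})$. This gives
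\begin{equation}\label{DeckV}
h_1:(v_0;w,s)\mapsto(v_0;-w,-s),\qquad h_2:(v_0;w,s)\mapsto(\bar v_0;\bar w,\bar s).
\end{equation}

From now on we use the coordinates $x=(x_1,x_2)=(\tau t,3y)$. Fields with constant $v$ are restrictions of left-invariant fields, which are Killing. The Koszul formula for Killing fields shows that their covariant derivative in the direction $\zeta\in\operatorname{span}(I,X)$ is $\frac12\Phi^{-1}[\Phi\zeta,v]$. Since they are also Jacobi fields, the normal data of the flat in $SU(3)$ are
\[
\tilde\nabla_i=\partial_i+\Omega_i,\qquad\tilde r_{ij}=-\Omega_i\Omega_j,\qquad
\Omega_1=(i/\tau;\tfrac12E_1),\quad\Omega_2=(0;\tfrac12E_2).
\]
The normal connection $\nabla$ of $T$ is the horizontal part of $\tilde\nabla$. Let $\fd=(\nabla,r)$ be the normal data of $T$. Left translation by $\exp(yX)$ is an isometry of $\calO^5$, so $\fd$ is independent of $x_2$ in our trivialization.

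For $z\in\fm$, let $V_z$ be the horizontal part of $\tilde V_z=(0;e^{-x_1E_1-x_2E_2}z)$. For a jet $(0,A)$ with $A_j=(a_j;w_j,s_j)\in\nu$, put
\[
\Lambda=(\Lambda_w,\Lambda_s)=\tfrac12\big(E_1(A_2)_\fm-E_2(A_1)_\fm\big).
\]

\begin{lem}\label{LemData}
\begin{enumerate}
\item We have $\calJ V_z=0$. The map $z\mapsto j^1V_z$ is an isomorphism from $\fm$ onto $\calK=\ker H$ at every point.
\item At every point $x$, the map $z\mapsto V_z(x)$ is onto $\nu_x$, and its kernel is spanned by a unit vector $e=e(x)$. Put $u_i=(\nabla_iV_z)|_{z=e}$. Then $u_1$, $u_2$ and $\nabla_1u_2-\nabla_2u_1$ are linearly independent.
\item We have $H(0,A)\geq a_2^2/\tau+|\Lambda|^2$. For small $\tau$, with an absolute constant $C$,
\[
H(0,A)\geq(1-C\sqrt\tau)\big(a_2^2/\tau+16|\Lambda_w|^2+4|\Lambda_s|^2\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\tilde\nabla_i\tilde V_z=-\Omega_i\tilde V_z$, so $\tilde V_z$ is a Jacobi field along every line. The $\fm$-component of each vertical Killing field $U$ is constant, and therefore
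\begin{equation}\label{Wr}
\la\tilde\nabla_i\tilde V_z,U\ra-\la\tilde V_z,\tilde\nabla_iU\ra=0 .
\end{equation}
This is the linearization of the condition of being horizontal. So along each line, $\tilde V_z$ comes from a variation through horizontal geodesics. Hence $\calJ V_z=0$, and $j^1V_z\in\ker H$ by (\ref{Hess}).

The vector $\tilde V_z(x)$ is vertical iff it is a real multiple of $(0;w,0)=U_w-U_0$, where $w=ie^{2it}$. This gives the first part of (2). We differentiate $\tilde V_z-U_w+U_0$ at its zero. Up to a common constant factor,
\[
u_1=(-2/\tau;-E_1(w,0)),\quad u_2=(0;0,-w),\quad\nabla_1u_2-\nabla_2u_1=(0;0,-2iw/\tau).
\]
These vectors are independent.

The connection $\tilde\nabla$ is flat and $\tilde r$ is parallel. So by (\ref{Hess}), the Hessian in $SU(3)$ on $(0,A)$ is $|\Omega_1A_2-\Omega_2A_1|^2=a_2^2/\tau+|\Lambda|^2$. O'Neill's formula adds at least
\[
3\big(\la\tilde\nabla_1U,A_2\ra-\la\tilde\nabla_2U,A_1\ra\big)^2/|U|^2
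\]
for every vertical Killing field $U\neq0$. For $U=U_w$, with $w$ now arbitrary, the expression in parentheses is $\re\big(\bar w(ia_2e^{2it}-4\Lambda_w)\big)$, and $|U_w|^2=(4+\tau)|w|^2$. Thus
\[
H(0,A)\geq\frac{a_2^2}\tau+4|\Lambda_w|^2+4|\Lambda_s|^2+\frac3{4+\tau}\,\big|4\Lambda_w-ia_2e^{2it}\big|^2 ,
\]
which gives (3).

By (2), every jet is congruent to a jet $(0,A)$ modulo the $j^1V_z$. If $H(0,A)=0$, then $A_2=(0;0,s)$ and $(A_1)_\fm=\frac i2(s,\sqrt3\,\bar s)$. By (\ref{Nu}) this forces $is\in\bbR e^{2it}$. So these jets lie on a line, which is spanned by $(0,u_1,u_2)$. This completes the proof of (1).
\end{proof}

In the directions of $\calK$, the curvature vanishes to order exactly four.

\begin{lem}\label{LemQuartic}
There is no smooth curve $Z(\mu)$ in a fiber of $J^1\nu$ with $Z(0)=0$, $0\neq Z'(0)\in\calK$ and $F(Z(\mu))=O(\mu^5)$.
\end{lem}

\begin{proof}
Suppose there is such a curve, with $Z'(0)=j^1V_z$. In the right-invariant frame, $\tilde V_z$ equals $Y=e^{(1-\tau)tE_1}z\in\fm$, which is independent of $y$. By (\ref{Wr}), we can lift the planes $Z(\mu)$ to horizontal planes that agree to first order with the tangent planes of $\exp(\mu Y)p(t,y)$. The lifts are then spanned by vectors with momenta
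\[
\xi=X+\mu[Y,X]+O(\mu^2),\qquad\eta=I+O(\mu),
\]
where $0\neq[Y,X]\in\fm$. Subtracting an $O(\mu)$ multiple of $\eta$ from $\xi$, we may assume $\xi_\fh\perp\eta_\fh$. This does not change $\xi_\fm$ to first order.

By (\ref{Lower}), both $[\xi,\eta]$ and $\xi_\fh$ are $o(\mu^2)$. We now follow the proof of Proposition \ref{PropFlat}. We have $\xi'_\fk=o(\mu^2)$ and $[\xi'_\fp,\eta'_\fk]=o(\mu^2)$, while $\eta'_\fk$ stays away from zero. The kernel of $\ad\eta'_\fk$ on $\fp$ is a line of matrices with a repeated eigenvalue. Hence $\xi=ci(1-3uu^*)+o(\mu^2)$ with $c\to1$. Since $\xi_\fh=o(\mu^2)$, we get $u_1,u_2=o(\mu)$. So $\xi_\fm=o(\mu)$, a contradiction.
\end{proof}

\section{Deformations of the Normal Data}\label{SecDef}

\subsection{Stretching the Klein Bottle}

For $k\geq\frac32$, let $\Gamma_k$ be generated by
\[
\gamma_1(x)=(x_1+\tfrac{\tau\pi}2,x_2),\qquad\gamma_2(x)=(-x_1,x_2+k\pi),
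\]
acting on the fibers as in (\ref{DeckV}). Since $\fd$ is independent of $x_2$, it is invariant under every $\Gamma_k$. The substitution $x=(\tau t,2ky)$ identifies $\bbR^2/\Gamma_k$ with $T$. We obtain a smooth family $\fd_k$ of normal data on the fixed bundle $\nu\to T$, with $\fd_{3/2}=\fd$. In the coordinates $x$, the formulas of Lemma \ref{LemData} are the same for all $k$.

The group $\Gamma_k$ acts orthogonally on $\fm$ by the rule $\gamma V_z=V_{\gamma z}$. Explicitly,
\begin{equation}\label{Hol}
\gamma_1z=-e^{\tau\pi E_1/2}z,\qquad\gamma_2^2z=e^{2k\pi E_2}z ,
\end{equation}
and $\gamma_2$ interchanges the planes $\fm_\pm=\ker(E_1\mp E_2)$. Thus $\calK$ is a flat bundle over $T$ with orthogonal holonomy. A family $B_z$ of tensors on $\bbR^2$, linear in $z\in\fm$, is \emph{equivariant} if $\gamma B_z=B_{\gamma z}$ for all $\gamma\in\Gamma_k$.

A section $f$ of $\Sym^d\calK^*$ gives, for each $z$, an almost periodic function $f(z)$ on $\bbR^2$. By Hodge theory, $f=\bar f+\Delta\tilde f$ with $\bar f$ parallel. Then $\bar f(z)$ is the mean value of $f(z)$.

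\subsection{Two Algebraic Lemmas}

Consider tensors on the total space of $\nu$ of the form
\[
\Theta=S_{ij}(v)\,dx_i\,dx_j+2\la L_i(v),\nabla v\ra\,dx_i ,
\]
where $S$ and $L$ are homogeneous polynomials in $v$ of degrees $d$ and $d-1$. We say that $\Theta$ has degree $d$. Its pullback to the graph of $V$ is $\Theta[V]_{ij}=S_{ij}(V)+2\la L_{(i}(V),\nabla_{j)}V\ra$.

\begin{lem}\label{LemSolve}
Let $1\leq d\leq3$, and let $f$ be a section of $\Sym^d\calK^*$ with $\bar f=0$. Then there is $\Theta$ of degree $d$ with $\calL\,\Theta[V_z]=f(z)$ for all $z$. If $d\leq2$, we can take $L=0$.
\end{lem}

\begin{proof}
We have $f=\calL(\tilde f\delta_{ij})$. So it suffices to show that every symmetric 2-tensor on $T$ with values in $\Sym^d\calK^*$ has the form $\Theta[V_z]_{ij}+\partial_{(i}\vartheta_{j)}(z)$.

Use $V=V_z(x)$ and $\zeta=\la z,e(x)\ra$ as coordinates on $\calK_x$. For constant $z$ we have $\nabla_iV=\zeta u_i+(\text{linear in }V)$. We remove the terms $\zeta^mP_{ij}(V)$, where $\deg P=d-m$, by downward induction on $m\geq1$.

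If $\vartheta_j=\zeta^{m-1}G_j(V)$, then up to lower powers of $\zeta$,
\[
\partial_{(i}\vartheta_{j)}=\zeta^mD_{(i}G_{j)}(V),
\]
where $D_i$ is the derivative in $V$ in the direction $u_i$. Since $u_1,u_2$ are independent, every $P_{ij}$ of degree at most one equals $D_{(i}G_{j)}$ for some $G$. The only remaining case is $d=3$, $m=1$, and there we solve $P_{ij}=2\la L_{(i}(V),u_{j)}\ra$. At each stage we solve a surjective pointwise linear equation, so there is a global smooth solution. What is left is a polynomial $S_{ij}(V)$.
\end{proof}

A variation $(\nabla+\eps a,r+\eps r')$ of the normal data, with $a_i$ skew and $r'_{ij}$ symmetric, changes $\calJ$ to first order by
\[
(\calJ'V)_{ij}=2a_{(i}\nabla_{j)}V+(\nabla_{(i}a_{j)})V+r'_{ij}V .
\]

\begin{lem}\label{LemReal}
Let $B_z$ be an equivariant family of $\nu$-valued symmetric 2-tensors. Suppose that
\[
\la(B_z)_{ij},V_{z'}\ra=\partial_{(i}\vartheta_{j)}(z,z')
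\]
for an equivariant bilinear family of 1-forms $\vartheta$. Then there are $a$ and $r'$ on $T$, and an equivariant family of sections $Y_z$, such that $\calJ'V_z=B_z-\calJ Y_z$. They depend smoothly on $k$ if $B$ and $\vartheta$ do.
\end{lem}

\begin{proof}
Put $W_j(Y,V)=\la\nabla_jY,V\ra-\la Y,\nabla_jV\ra$. Then $\partial_{(i}W_{j)}(Y,V_{z'})=\la(\calJ Y)_{ij},V_{z'}\ra$. So replacing $B_z$ by $B_z-\calJ Y_z$ replaces $\vartheta(z,z')$ by $\vartheta(z,z')-W(Y_z,V_{z'})$. Let
\[
\Psi_j(z,z')=\vartheta_j(z,z')-\vartheta_j(z',z).
\]
The linear form $\Psi_j(e,\cdot)$ vanishes on $e$, so $\Psi_j(e,z')=\la\psi_j,V_{z'}\ra$ for some $\psi_j\in\nu$. We will use two choices of $Y$ to make $\psi_1=\psi_2=0$. A subscript such as $e$ or $\partial_je$ means that this value is substituted for $z$ after differentiating.

Differentiating $V_e=0$ gives $V_{\partial_je}=-u_j$. We have $(\nabla_j\nabla_iV)_e=0$, since the symmetric and skew parts are given by $r$ and by the curvature of $\nabla$ applied to $V_e$. Hence $\nabla_ju_i=(\nabla_iV)_{\partial_je}$. Consider the function
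\[
\kappa=\la\psi_1,u_2\ra-\la\psi_2,u_1\ra=-\epsilon^{ij}\Psi_i(e,\partial_je),
\]
where $\epsilon^{ij}$ is skew with $\epsilon^{12}=1$. Take $Y_z=\la z,e\ra y_0$ with $y_0\perp u_1,u_2$. Since $\nabla_iy_0=(\nabla_iY)_e+Y_{\partial_ie}$, this changes $\kappa$ by
\begin{align*}
\epsilon^{ij}\big(W_i(Y_e,V_{\partial_je})-W_i(Y_{\partial_je},V_e)\big)
&=-\epsilon^{ij}\big(\la\nabla_iy_0,u_j\ra+\la y_0,\nabla_ju_i\ra\big)\\
&=2\la y_0,\nabla_1u_2-\nabla_2u_1\ra .
\end{align*}
By Lemma \ref{LemData}(2), there is a unique such $y_0$ that makes $\kappa=0$.

Next take $Y_z=GV_z$, with $G$ a field of symmetric endomorphisms of $\nu$. This changes $\psi_j$ by $-2Gu_j$. Since $\kappa=0$, we can solve $2Gu_j=\psi_j$. The solution is unique if we require $\la Gn,n\ra=0$ for $n\perp u_1,u_2$. Both choices of $Y$ are canonical and independent of the sign of $e$, so they are equivariant and smooth in $k$.

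Now $\Psi_j(e,\cdot)=0$, so $\Psi_j(z,z')=2\la a_jV_z,V_{z'}\ra$ with $a_j$ skew. For the modified family $B_z$, the form
\[
\big\la(B_z)_{ij}-2a_{(i}\nabla_{j)}V_z-(\nabla_{(i}a_{j)})V_z,\ V_{z'}\big\ra
\]
is symmetric in $z,z'$. Indeed, subtracting the same form with $z,z'$ interchanged gives $\partial_{(i}\Psi_{j)}-2\partial_{(i}\la a_{j)}V_z,V_{z'}\ra=0$. The form also vanishes for $z'=e$. So it equals $\la r'_{ij}V_z,V_{z'}\ra$ with $r'_{ij}$ symmetric. Since the $V_{z'}$ span $\nu$, the lemma follows.
\end{proof}

\subsection{Tensors with $\overline Q>0$}

By (\ref{Ell}) we have $\ell_B(j^1V_z)=\frac12\calL\la B,\tilde V_z\ra$. So $\ell_B$ vanishes on $\calK$ iff
\begin{equation}\label{Constraint}
(\partial_i+E_i)(\partial_j+E_j)B^{ij}_\fm=0 .
\end{equation}
In that case, by Lemma \ref{LemData}(2), the minimum defining $Q(B)$ can be taken over the jets $(0,A)$. On these, $\ell_B(0,A)=\la D^j,A_j\ra$, where $D^j=\tilde\nabla_iB^{ij}$.

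\begin{lem}\label{LemFamily}
For all sufficiently small $\tau$ there is a family $B_z$, depending smoothly on $k\in[\frac32,\infty)$, which satisfies (\ref{Constraint}) and the hypotheses of Lemma \ref{LemReal}, and has $\overline Q(B_z)>0$ for all $z\neq0$.
\end{lem}

\begin{proof}
We use tensors of the form $B^{ij}=(0;0,s^{ij})$. Put $P^j=\partial_is^{ij}$ and $\Sigma=\partial_jP^j$. The two components of (\ref{Constraint}) are
\begin{equation}\label{Constraint2}
\sqrt3\,i\,\overline{P^1}+2P^2+is^{12}=0,\qquad
\Sigma+iP^1-s^{11}-s^{22}-\sqrt3\,i\,\overline{s^{12}}=0 .
\end{equation}
Equation (\ref{Constraint}) can also be written as $E_1D^1+E_2D^2=-\frac12(0,\Sigma)$. Using it to eliminate $D^2$, and then using (\ref{Nu}), we get
\[
\ell_B(0,A)=\la-2E_2D^1,\Lambda\ra+\tfrac\tau2a_2\re(\overline\Sigma e^{2it}).
\]
The components of $D^1$ are
\[
D_w=-\tfrac{\sqrt3}4i\,\overline{s^{11}}-\tfrac12s^{12},\qquad D_s=P^1+\tfrac i4s^{11},
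\]
and $-2E_2D^1=(2D_s,-2D_w)$. Lemma \ref{LemData}(3) now gives
\begin{equation}\label{Qbound}
Q(B)\geq4|s^{12}|^2-4\re\big(s^{11}\overline{s^{22}}\big)-(1+C\sqrt\tau)\big(4|D_s|^2+16|D_w|^2+\tau^3|\Sigma|^2\big).
\end{equation}
The right hand side has constant coefficients and is invariant under $\gamma_2$.

For $0<\omega<1$ and $\theta=x_1+\omega x_2+\text{const}$, consider
\begin{equation}\label{Mode}
s^{11}=e^{i\theta}+\sqrt3\,i\omega e^{-i\theta},\qquad s^{12}=-\sqrt3\,ie^{-i\theta},\qquad s^{22}=0 .
\end{equation}
Then $P^1=ie^{i\theta}$ and $P^2=-\sqrt3e^{-i\theta}$, and (\ref{Constraint2}) holds. Furthermore,
\[
D_w=\tfrac{\sqrt3}4ie^{-i\theta}-\tfrac34\omega e^{i\theta},\qquad
D_s=\tfrac54ie^{i\theta}-\tfrac{\sqrt3}4\omega e^{-i\theta}.
\]
So the mean value of the right hand side of (\ref{Qbound}) is
\[
12-\frac{25+3\omega^2}4-(3+9\omega^2)+O(\sqrt\tau)=\frac{11-39\omega^2}4+O(\sqrt\tau).
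\]
For small $\tau$ this is positive whenever $\omega\leq\frac{21}{41}$.

Let $j$ be a positive integer with $j<k<\frac{41}{20}j$, and put $\omega=1-j/k\in(0,\frac{21}{41})$. Identify $\fm_+$ with $\bbC$ so that $E_1=E_2=i$. For $z\in\fm_+$, let $B^{(j)}_z$ be the tensor (\ref{Mode}) with $e^{i\theta}$ replaced by $\bar ze^{i(x_1+\omega x_2)}$ and $e^{-i\theta}$ by its conjugate. Since $k(1-\omega)=j$ is an integer, (\ref{Hol}) shows that this family is equivariant under $\gamma_1$ and $\gamma_2^2$. These generate a subgroup of index two, so applying $\gamma_2$ extends it to an equivariant family on $\fm=\fm_+\oplus\fm_-$.

The intervals $(j,\frac{41}{20}j)$ cover $[\frac32,\infty)$. Let $\chi_j$ be a subordinate partition of unity, and put $B_z=\sum_j\chi_j(k)B_z^{(j)}$. The frequencies that occur are $\pm(1,\omega)$ for $\fm_+$ and $\pm(-1,\omega)$ for $\fm_-$, with distinct positive values of $\omega$. So there are no cross terms in the mean value of the right hand side of (\ref{Qbound}), and $\overline Q(B_z)>0$ for $z\neq0$.

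Finally, $\la B_z,V_{z'}\ra$ is a finite sum of exponentials annihilated by $\calL$. Their frequencies are non-zero, since the second components are $\pm\omega\pm1$. A symmetric 2-tensor with a single non-zero frequency that is annihilated by $\calL$ equals $\partial_{(i}\vartheta_{j)}$ for a unique $\vartheta$ with the same frequency. By uniqueness, the resulting $\vartheta(z,z')$ is equivariant, and it is smooth in $k$.
\end{proof}

We now fix $\tau$ as in Lemma \ref{LemFamily}. The next lemma is the reason for stretching $T$.

\begin{lem}\label{LemLong}
If $k$ is sufficiently large, there is a $\Gamma_k$-invariant tensor $B$ which satisfies (\ref{Constraint}) and has $\overline Q(B)>0$.
\end{lem}

\begin{proof}
Let $\omega=1/k$ and $n=-\frac\tau4e^{2it}\cos\omega x_2$, where $t=x_1/\tau$. We look for $B$ of the form
\[
B^{11}=0,\qquad B^{12}=(\cos\omega x_2;n,b),\qquad B^{22}=(0;0,c),
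\]
which is $\nu$-valued by (\ref{Nu}). Equation (\ref{Constraint}) follows from
\begin{equation}\label{Constraint3}
2(\partial_1+E_1)B^{12}_\fm+(\partial_2+E_2)B^{22}_\fm=0 ,
\end{equation}
that is, from
\[
c=2\partial_1n+in-\sqrt3\,i\,\bar b,\qquad2\partial_1b+ib+\sqrt3\,i\,\bar n+\partial_2c=0 .
\]
We solve these equations in the complex span of $e^{\pm2it}\cos\omega x_2$ and $e^{\pm2it}\sin\omega x_2$. On this space $2\partial_1+i$ has eigenvalues $i(1\pm4/\tau)\neq0$, and $\partial_2=O(\omega)$. So for small $\omega$ there is a unique solution. It satisfies $B=\cos(\omega x_2)B_0+O(\omega)$ together with its derivatives, where $B_0$ is the solution for $\omega=0$.

The tensor $B$ is invariant under $\gamma_1$. The map $\gamma_2$ changes the sign of both $\cos\omega x_2$ and $dx_1\,dx_2$, and it preserves (\ref{Constraint3}). So by uniqueness $B$ is invariant under $\gamma_2$ as well.

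For $B_0$, equation (\ref{Constraint3}) gives
\[
D^1=\big(0;\tfrac12E_2(B_0^{12})_\fm\big),\qquad D^2=\big(i/\tau;-\tfrac12E_1(B_0^{12})_\fm\big).
\]
Since $a_2$ is real, $\ell_{B_0}(0,A)=\la(B_0^{12})_\fm,\Lambda\ra$. As $H(0,A)\geq|\Lambda|^2$, we get
\[
Q(B_0)\geq|B_0^{12}|^2-|(B_0^{12})_\fm|^2=\tau .
\]
Both $\ell_B$ and $\ell_{B_0}$ vanish on $\calK$. The form $H$ has constant rank, is periodic in $x_1$, and does not depend on $x_2$ or $k$. Hence $Q(B)=\cos^2(\omega x_2)\,Q(B_0)+O(\omega)$, and so $\overline Q(B)\geq\tau/2-O(\omega)$.
\end{proof}

\subsection{A Path of Positive Normal Data}

Fix $k_1>\frac32$ as in Lemma \ref{LemLong}, and let $k\in[\frac32,k_1]$. Apply Lemma \ref{LemReal} to the family of Lemma \ref{LemFamily}. With the resulting $a$ and $r'$, and a tensor $r''$ to be chosen, define
\[
\fd_{k,\eps}=\fd_k+\eps(a,r')+\eps^2(0,r'').
\]
Write its Hessian as $H_\eps=H+\eps H'+\eps^2H''+O(\eps^3)$. We identify $z$ with $j^1V_z$, and write jets as $z+n$, with $n$ in a fixed complement of $\calK$. Put
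\[
q(z)=\min_n\big(H(n)+2H'(z,n)+H''(z)\big).
\]

\begin{prop}\label{PropPath}
The form $H'$ vanishes on $\calK\times\calK$, and $r''$ can be chosen smoothly in $k$ so that $q$ is positive definite. With this choice, for all small $\eps>0$:
\begin{enumerate}
\item $\fd_{k,\eps}$ is positive for every $k\in[\frac32,k_1]$;
\item there is a tensor on $T$ with $\overline Q>0$ for the data $\fd_{k_1,\eps}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde B_z=\calJ'V_z=B_z-\calJ Y_z$. The operator of $\fd_{k,\eps}$ satisfies $\calJ_\eps V_z=\eps\tilde B_z+O(\eps^2)$. By (\ref{Hess}),
\[
H'(z,\cdot)=\ell_{\tilde B_z}=\ell_{B_z}-H(j^1Y_z,\cdot),
\]
and this vanishes on $\calK$. Also
\[
H_\eps(z)=-\det\calJ_\eps V_z+\tfrac12\calL\la\calJ_\eps V_z,V_z\ra ,
\]
so $H''(z)$ has the same mean value as $-\det\tilde B_z$. Using (\ref{Gauge}) we conclude that
\[
\bar q(z)=\overline Q(\tilde B_z)=\overline Q(B_z)>0\qquad\text{for }z\neq0 .
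\]

The tensor $r''$ contributes $\frac12\calL\la r''V_z,V_z\ra$ to $q(z)$. By Lemma \ref{LemSolve} with $d=2$, for each fixed $k$ we can choose $r''$ so that $q=\bar q>0$. The same $r''$ gives $q>0$ for nearby values of $k$. Since $q$ is an affine function of $r''$, a partition of unity in $k$ gives a smooth choice. Now
\[
H_\eps(z+n)=H(n)+2\eps H'(z,n)+\eps^2H''(z)+O(\eps)\big(|n|^2+\eps^2|z|^2\big),
\]
and the first three terms form a positive definite form in $(n,\eps z)$. This proves (1).

For (2), let $k=k_1$, take $B$ from Lemma \ref{LemLong}, and consider $B+\eps B'$. We write jets as $z/\eps+n$ in the minimum that defines $Q$ for the data $\fd_{k_1,\eps}$. Since $\ell_B$ vanishes on $\calK$, the function to be minimized converges as $\eps\to0$ to
\[
-\det B+2\ell_B(n)+2\big(\ell_{B'}(z)+l_0(z)\big)+H(n)+2H'(z,n)+H''(z),
\]
where $l_0$ is a section of $\calK^*$ that does not depend on $B'$. Minimizing over $n$ gives
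\[
Q(B)+2\big(\ell_{B'}(z)+l_1(z)\big)+q(z),
\]
with $l_1$ again independent of $B'$. By (\ref{Hol}), $\gamma_1$ fixes no non-zero vector, so $\bar l_1=0$. By Lemma \ref{LemSolve} with $d=1$, we can choose $B'$ with $\ell_{B'}=-l_1$ on $\calK$. The quadratic part of the limit is positive definite, so the minima converge uniformly to $Q(B)$. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{ThmPos}}\label{SecPf}

It remains to realize the first data of the path by a metric that is positively curved off $T$.

\begin{prop}\label{PropStart}
For all small $\eps>0$ there is a metric $g^\eps$ with normal data $\fd_{3/2,\eps}$ which is positively curved off $T$. It agrees with $g_\tau$ outside a given neighborhood of $T$, and $g^\eps\to g_\tau$ smoothly as $\eps\to0$.
\end{prop}

\begin{proof}
Let $\chi$ be a fixed cutoff that equals 1 near $T$, and let $\Theta$ be a tensor of degree 3. Put
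\[
g^\eps=g_\tau+\chi\big(\hat g_{\fd_{3/2,\eps}}-\hat g_\fd+\eps\Theta\big).
\]
This metric has the required normal data. We expand its curvature $F_\eps(z+n)$, giving $\eps$ and $z$ weight 1 and $n$ weight 2. Every term is at least quadratic in $z+n$, since $T$ stays flat and totally geodesic.

No terms of weight less than 4 occur. The terms $z^2$ and $zn$ vanish because $\calK=\ker H$. The term $\eps z^2$ vanishes by Proposition \ref{PropPath}. The term $z^3$ vanishes because $F_0\geq0$. Let $\mathcal W(\eps,z,n)$ be the part of weight 4. It is a polynomial of degree two in $n$, with leading part $H(n)$, and
\[
\min_n\mathcal W=\eps^2q(z)+\eps P_3(z)+P_4(z),
\]
where $P_d$ is homogeneous of degree $d$.

We claim that $P_4(z)>0$ for $z\neq0$. For the minimizing $n$ at $\eps=0$ we have $F_0(\mu z+\mu^2n)=\mu^4P_4(z)+O(\mu^5)$. So the claim follows from $F_0\geq0$ and Lemma \ref{LemQuartic}.

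The tensor $\Theta$ enters $\mathcal W$ only through the term $\eps z^3$. To compute its contribution, apply the Gauss equation to the graph of $\mu V_z$. The second fundamental form of this graph and its variation under $\Theta$ are both $O(\mu^2)$. The variation of the induced metric is $\mu^3\Theta[V_z]$. Hence $\Theta$ contributes $-\frac12\calL\,\Theta[V_z]$ to $P_3$. For $k=\frac32$ we have $\gamma_2^2=-1$ on $\fm$ by (\ref{Hol}), so $\Sym^3\calK^*$ has no non-zero parallel sections. By Lemma \ref{LemSolve} we can therefore choose $\Theta$ so that $P_3=0$.

With this choice, $\mathcal W\geq c(|n|^2+\eps^2|z|^2+|z|^4)$ for some $c>0$. Each term of higher weight is bounded by a multiple of one of
\[
(\eps+|z|+|n|)\,|n|^2,\qquad(\eps+|z|)^2|z||n|,\qquad(\eps+|z|)^3|z|^2 .
\]
These are small compared with the lower bound for $\mathcal W$ when $\eps$, $z$ and $n$ are small. So $F_\eps(Z)>0$ for $Z\neq0$ in a neighborhood of the zero section that does not depend on $\eps$. Outside this neighborhood the curvature of $g_\tau$ has a positive lower bound, by Proposition \ref{PropFlat}, and it stays positive for small $\eps$.
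\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPos}]
Choose $\tau$ as in Lemma \ref{LemFamily} and $k_1$ as in Lemma \ref{LemLong}. Then choose $\eps>0$ so small that Propositions \ref{PropPath} and \ref{PropStart} apply. The metric $g^\eps$ is positively curved off $T$, and $k\mapsto\fd_{k,\eps}$ is a path of positive normal data that starts at its normal data. By Proposition \ref{PropFlex}, there is a metric with normal data $\fd_{k_1,\eps}$ which is positively curved off $T$. By Propositions \ref{PropPath}(2) and \ref{PropRemove}, a small perturbation of this metric has positive curvature. All three modifications can be made arbitrarily $C^0$-small, and supported in a given neighborhood of $T$ inside the regular part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAll}]
By \cite[Theorem A]{Ye}, such a quotient is $S^5$, a weighted projective plane (including $\bbC P^2$), the Wu manifold, an orbifold $S^1_{p,q}\backslash SU(3)/SO(3)$, or $\calO^5$. Weighted projective planes are quotients of the round $S^5$. The circle $S^1_{p,q}=\diag(z^p,z^q,\bar z^{p+q})$ acts almost freely on the Wu manifold only if $pq(p+q)\neq0$. In that case $S^1_{p,q}\backslash SU(3)$ has a homogeneous metric of positive curvature \cite{AW}, which descends to the quotient by $SO(3)$. The last case is Theorem \ref{ThmPos}.
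\end{proof}

\section{Obstructions}\label{SecObs}

The fixed point set of the involution in Theorem \ref{ThmSym} is 3-dimensional and meets itself along the singular circle. In a simply connected manifold of positive curvature this is excluded by \cite{FMR}, and we adapt that argument.

\begin{proof}[Proof of Theorem \ref{ThmSym}]
Let $\iota=\diag(i,i,-1)$, and suppose that $\calO^5$ has a positively curved metric invariant under $\iota$. Choose an $SU(2)_\phi$-invariant metric on $SU(3)$ for which the projection is a Riemannian submersion. Consider
\[
N=\{(h,p)\in SU(2)\times SU(3)\mid h^2=-1,\ \iota hp\,\varpi(h)^{-1}=p\}.
\]
All admissible $h$ are conjugate to $h_1^{-1}$. For $h=h_1^{-1}$ the condition reads
\[
\diag(1,-1,-1)\,p\,\diag(-1,-1,1)=p ,
\]
and it defines $N_0=\{|p_{13}|=1\}\cong U(2)$. Thus $N=SU(2)\times_{S^1}N_0$ is compact, connected and 6-dimensional.

At a point of $N_0$, the vertical vectors of the $h(w)$ lie in the $(-1)$-eigenspace of the involution that fixes $N_0$. Hence the projection $f:N\to SU(3)$ is an immersion. Each local branch of $f(N)$ is the preimage of a 3-dimensional submanifold of an orbifold chart. This submanifold is the fixed point set of a lift of $\iota$, so it is totally geodesic. The map $f$ is not injective: matrix multiplication shows that $(\exp(\theta I)h_2,h_2)\in N$ for the three solutions $\theta\in\bbR/2\pi\bbZ$ of $e^{3i\theta}=i$.

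Let $\mathcal P$ be the space of triples $(n_0,n_1,c)$, where $n_0,n_1\in N$ and $c$ is a path from $f(n_0)$ to $f(n_1)$. It is connected, since $N$ is connected and $SU(3)$ is simply connected. Let $E$ be the energy of $c$. For small $\delta>0$ the set $\{E\leq\delta\}$ is disconnected. Indeed, $f$ is an immersion of a compact manifold, so the triples with $n_0$ close to $n_1$ form an open and closed subset. It is a proper subset since $f$ is not injective.

A non-constant critical point of $E$ is a geodesic perpendicular to the two branches, so it is horizontal. Along its projection to $\calO^5$, parallel translate the tangent space of the first totally geodesic submanifold to the other endpoint. There we obtain two 3-dimensional subspaces of the 4-dimensional normal space of the geodesic. So there is a 2-dimensional space of parallel fields that are tangent to the submanifolds at both ends. Since the curvature is positive, the second variation is negative definite on this space. The corresponding variations lift horizontally to $\mathcal P$ with the same energy. Hence every non-constant critical point has index at least 2.

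Now use finite-dimensional approximation by broken geodesics, and perturb $E$ to a Morse function as in \cite[\S22]{Mi}. For regular values $\delta<b$, the set $\{E\leq b\}$ is obtained from $\{E\leq\delta\}$, up to homotopy, by attaching cells of dimension at least 2. Such cells do not join different components. This contradicts the connectedness of $\mathcal P$.
\end{proof}

Finally, Corollary \ref{CorAll} does not extend to abelian groups, even in the presence of almost positive curvature.

\begin{prop}\label{PropAb}
The Eschenburg orbifold defined by the circle action
\[
z\star p=\diag(1,z,z)\,p\,\diag(z^{-1},1,z^3)^{-1}
\]
has a metric of almost positive curvature, but no metric of positive curvature.
\end{prop}

\begin{proof}
Kerin \cite[Theorem C]{Ke} proved almost positive curvature whenever the left weights $p_i$ and the right weights $q_i$ satisfy $q_1<q_2=p_1<p_2\leq p_3<q_3$. This holds for $(0,1,1)$ and $(-1,0,3)$.

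The element $z=-1$ has fixed point set $\{|p_{12}|=1\}\cong U(2)$. Its quotient is a compact 3-dimensional suborbifold, locally the fixed point set of an element of the orbifold group. So it is totally geodesic for every orbifold metric. The entry $p_{12}$ is invariant under the action, and defines a map from this suborbifold to $S^1$ that is surjective on fundamental groups. By the Bonnet--Myers theorem, the suborbifold has no metric of positive curvature.
\end{proof}

\end{document}
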